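# Single-swap programming of chaos in small-world neural circuits

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rewiring can turn chaos on and off in a neural circuit without retuning its neurons. Simulations of small-world circuits of excitatory and inhibitory cells have achieved this by exchanging 6% of the edges near a numerically located phase boundary. Here, we prove that in large circuits from the same random ensemble, one exchange of two edges is enough, and that the resulting chaos can be prescribed. Given any finite list of hyperbolic attractors, a typical circuit has a stable equilibrium from which one degree-preserving swap leads to a copy of any attractor on the list. Undoing the swap restores the equilibrium, and both switching times are bounded independently of the circuit size. The result holds for every rewiring parameter strictly between 0 and 1, and every excitatory fraction strictly between 0 and 1 other than one half. It rests on showing that domain walls pinned by disorder host every finite subcircuit as the unsaturated part of an otherwise saturated state.

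## Introduction

Computing with recurrent networks requires control over whether their dynamics are ordered or chaotic. The classical control parameter is the gain of random couplings [1], and the mean-field theory of that model now extends to its full Lyapunov spectrum [2]. Connectivity provides a second control. For example, mean-field analysis has located transitions driven by the modularity of excitation and inhibition [3].

Kim et al. [4] studied this second control in small-world circuits [5,6] with weights ±1 obeying Dale's law. They mapped order and chaos numerically over the rewiring parameter and the excitatory fraction. Near the boundary, they switched chaos on by 180 degree-preserving swaps [7] in a circuit with 6015 edges, and switched it off by undoing them. Their results leave open how few swaps suffice, whether the circuit must be near the boundary, and whether the type of chaos can be chosen.

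Rigorous answers are known for networks whose parameters are designed. Such networks approximate arbitrary flows [8] and realize arbitrary structurally stable dynamics [9]. The closest result is due to Vakulenko, Morozov and Radulescu [10]. They choose real weights, thresholds and time constants so that changing the response time of one hub switches the network from a globally attracting rest point to prescribed attractors. Related constructions use moving fronts in designed media [11]. None of these design freedoms is available in the ensemble of Ref. 4.

Here, we prove that a typical large circuit from that ensemble already contains a programmable switch. Nothing is designed, and no parameter is tuned. The only intervention is one swap, the smallest change that preserves all degrees.

## Results

### Model definition

We use the model of Ref. 4. The $N$ neurons lie on a ring and obey

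$$\dot x_i=-x_i+\sum_j W_{ij}\varphi(x_j),\qquad \varphi=\tanh,\qquad W_{ij}=A_{ij}\sigma_j. \tag{1}$$

The cell types $\sigma_j=\pm1$ are independent, with $\mathbb P(\sigma_j=1)=E$. There are no self-loops. The other $A_{ij}\in\{0,1\}$ are independent of each other and of $\sigma$, with

$$\mathbb P(A_{ij}=1)=p_{ij}=\beta p_0+(1-\beta)\mathbf 1\{D_{ij}\le k\}.$$

Here $D_{ij}$ is the ring distance and $k=p_0N/2+O(1)$. As in the size study of Ref. 4, where $p_0=0.07$, the density is fixed as $N$ grows. Throughout, we assume

$$0<p_0<\tfrac12,\qquad 0<\beta<1,\qquad 0<E<1,\qquad E\ne\tfrac12. \tag{2}$$

A *swap* replaces two edges $a\to b$ and $a'\to b'$ by two previously absent edges $a\to b'$ and $a'\to b$. It preserves every in-degree, out-degree and cell type.

A *target* is a compact hyperbolic attractor $\Gamma$, without equilibria, of a smooth vector field $F$ on $\mathbb R^d$. We suppose that it has $d_u\ge1$ unstable directions, uniformly expanded at a rate greater than some $\lambda\geq 0$. Both numbers can be arbitrarily large. For instance, one can speed up the geodesic flow of a compact hyperbolic $(d_u+1)$-manifold and embed it as an attracting submanifold.

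### Switching chaos with one swap

We call a pair of smooth vector fields $(X_0,X_1)$ a *switch* for $\Gamma$, with latency $T$, if there are compact sets $U_0,U_1$ with the following properties.

* **Off.** $U_0$ is a forward-invariant neighbourhood of an equilibrium $x^*$ of $X_0$. Every $X_0$-orbit in $U_0$ converges to $x^*$, and all eigenvalues at $x^*$ have real part below $-1/2$.
* **On.** $U_1$ is a forward-invariant neighbourhood of a hyperbolic attractor $\Gamma'$ of $X_1$ that is orbit equivalent to $\Gamma$. Every $X_1$-orbit in $U_1$ converges to $\Gamma'$. Along these orbits, a $d_u$-dimensional space of perturbations grows uniformly at a rate greater than $\lambda$.
* **Switching.** The time-$T$ map of $X_1$ sends $U_0$ into the interior of $U_1$. The time-$T$ map of $X_0$ sends $U_1$ into the interior of $U_0$.

A switch can therefore be toggled indefinitely, at any times separated by at least $T$.

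**Theorem 1.** *Assume (2), and fix finitely many targets. There is $T<\infty$, depending only on the targets, such that the following holds with probability $1-O(N^{-0.04})$. The circuit has an equilibrium $x^*$, and for each target there is one swap such that the original and swapped circuits form a switch for that target, with equilibrium $x^*$ and latency $T$.*

Thus changing two of about $p_0N^2$ edges moves the largest Lyapunov exponent from below $-1/2$ to above any prescribed value. It also creates any prescribed number of positive exponents. Different swaps select different attractors from the same resting state.

### Unsaturated cores at pinned walls

The main step is a statement about the random graph. A *motif* is a circuit on $r$ neurons, with given cell types, a loop-free weight matrix $W^0$ of the form (1), and integer biases $h^0$. Its dynamics are

$$\dot x=-x+W^0\varphi(x)+h^0 .$$

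**Theorem 2.** *Assume (2), and fix a motif and $\delta>0$. With probability $1-O(N^{-0.04})$, there are a labelled set $M$ of $r$ neurons and a vector $s\in\{-1,0,1\}^N$, vanishing exactly on $M$, with the following properties. The subcircuit induced on $M$ is $W^0$, and $h=Ws$ satisfies*

$$h|_M=h^0,\qquad s_ih_i>0\ \ (i\notin M),\qquad \sum_{i\notin M}e^{-|h_i|}<\delta. \tag{3}$$

We call $M$ the *core*. The other neurons hold each other in saturation, and together they supply exactly the biases that the motif needs.

The state $s$ consists of stripes of alternating sign, as in neural fields [12]. Disorder pins the walls between the stripes, much as it pins bumps in ring networks [13]. Near a wall, about $\sqrt N$ neurons have undecided signs. We freeze them in stages, leaving $m^{0.52}$ neurons out of $m$ at each stage, until only a bounded set remains. Assigning spins in shrinking rounds is reminiscent of the Kim–Roche algorithm for the binary perceptron [14]. The additional difficulty here is that the frozen signs must reproduce their own fields, although the stripe pattern has a neutral translation mode.

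### Phase diagram and remote readout

The same construction gives two further conclusions.

**Corollary 1.** *Under (2), with probability tending to one, the circuit without any rewiring has both a stable equilibrium and a hyperbolic attractor orbit equivalent to any fixed target.*

At large $N$, no curve in the region (2) therefore separates circuits that have chaotic attractors from circuits that do not. A boundary measured from random initial states, as in Ref. 4, must instead describe which attractors those states reach.

**Corollary 2.** *Fix a tolerance $\epsilon_0>0$. In Theorem 1, one can also require the following. Every arc of $\lceil\log^2N\rceil$ neurons contains $r$ neurons whose potentials reproduce all core potentials on $\Gamma'$, through an affine map, without delay and with error at most $\epsilon_0$.*

## Discussion

Theorem 1 strengthens the rewiring result of Ref. 4 for large circuits. It reduces the number of swaps to the minimum, removes the need to be near a phase boundary, prescribes the attractor, and proves that the chaos is permanent. Compared with Ref. 10, it replaces designed parameters by a typical random graph with weights ±1. The price is that our resting state is only locally attracting.

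The theorem has three limitations. First, it is asymptotic. The proof needs extremely large $N$ and says nothing about the size $N=300$ simulated in Ref. 4. Second, the circuit must be prepared in $U_0$, and we make no claim about random initial states. Third, appreciable fluctuations of the firing rates are confined to a core of bounded size, although the chaotic signal can be read everywhere from the potentials.

The restriction $E<1$ is necessary. At $E=1$ the circuit is cooperative and, with high probability, irreducible after any swap. Almost every orbit then approaches the set of equilibria [15]. The cases $\beta\in\{0,1\}$, $E\in\{0,1/2\}$ and $p_0\to0$ remain open.

## Methods

**Standard tools.** We use the cone criterion for hyperbolicity and the structural stability of isolated hyperbolic sets [16]. The latter states that the maximal invariant set in an isolating neighbourhood keeps its orbit-equivalence class under $C^1$-small perturbations. We also use the Hoeffding, Bernstein and Berry–Esseen inequalities, and two further facts.

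* A random walk with independent, identically distributed, bounded, centred and nondegenerate steps stays below $a\ge1$ for $t$ steps with probability $O(a/\sqrt t)$ [17].
* Replacing a sum of independent vectors $\xi_j$ by a Gaussian with the same mean and covariance changes the expectation of a fixed smooth, compactly supported function by $O(\sum_j\mathbb E|\xi_j-\mathbb E\xi_j|^3)$. This is Lindeberg's bound.

**Persistence of a switch.** We need a perturbation statement that is uniform in the dimension. All $C^1$ distances below use maximum norms and the induced operator norms.

**Lemma 1.** *Let $(X_0,X_1)$ be a switch on $\mathbb R^p$. There are a ball $K$, a number $\eta>0$ and a time $T'$ with the following property, for every $D\ge0$. Any smooth pair within $\eta$ of $(X_0(x),-y)$ and $(X_1(x),-y)$ in $C^1(K\times[-1,1]^D)$ is a switch for the same target. Its latency is $T'$, and its sets $U_0,U_1$ lie in $K\times[-1,1]^D$.*

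*Proof.* On $\Gamma'$, use the maximum of the norms of the unstable, flow and stable components, normalized so that $X_1$ has length one. Choose a time $S$ such that:

* the time-$S$ map of $X_1$ expands unstable vectors by more than $4e^{\lambda S}$ and contracts stable vectors by a factor below $1/4$;
* the time-$S$ map of $X_0$ has derivative of norm below $e^{-S/2}$ at $x^*$;
* $e^{-S}<1/4$.

Extend the splitting continuously near $\Gamma'$. Shrink $U_0$ to an ellipsoid and $U_1$ to a trapping region, with the fields pointing strictly inward on their boundaries. Take these sets so small that the bounds above hold throughout them, that $X_1\neq0$ on $U_1$, and that the off-diagonal blocks of the time-$S$ derivative on $U_1$ are as small as we wish. The switching property still holds for some $T'$. Let $K$ contain all the orbit segments involved in its interior.

For small $\eta$, the sets $U_i\times[-1,1]^D$ trap the perturbed flows. By Gronwall's inequality, up to time $\max(S,T')$ these flows and their derivatives are within $C\eta$ of those of the product fields, with $C$ independent of $D$. This proves the switching property. It also makes the perturbed time-$S$ map a contraction of $U_0\times[-1,1]^D$ by a factor below $e^{-S/2}$, which proves the off property.

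On $U_1\times[-1,1]^D$, count the $y$-directions as stable. The time-$S$ derivative is block diagonal up to an arbitrarily small error, uniformly in $D$. Hence unstable cones are invariant and are expanded by more than $2e^{\lambda S}$, and stable cones are invariant and expanded backward in time. The cone criterion splits the tangent space over the maximal invariant set into an expanded bundle, a contracted bundle and a line. The vector field is invariant, bounded and bounded away from zero, so it spans that line. The maximal invariant set is therefore a hyperbolic attractor.

The same argument applies to every field on the segment from the product field to the perturbed field. By structural stability, the orbit-equivalence class is constant along this segment. ∎

We will also use the following consequence. Suppose that a pair of fields restricts to a switch on a common invariant affine subspace, and that transverse affine coordinates obey $\dot y=-y$. Then the pair is a switch. Indeed, substituting $y=\epsilon y'$ makes the dependence of the tangential field on $y'$ arbitrarily small in $C^1$.

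**Construction of the motif.** The next lemma adapts the realization method of Refs. 8–10 to unit weights, equal time constants and Dale's law.

**Lemma 2.** *For every target, there is a motif that forms a switch together with the motif obtained from it by one swap.*

*Proof.* Take excitatory control neurons $a_0,a_1,v,v',v''$. Neuron $a_1$ has bias 1 and the others have bias 0. The off edges are $a_0\to v$, $a_1\to v'$ and $v\to v''$. The swap replaces the first two by $a_0\to v'$ and $a_1\to v$. Define $\omega$ by $\dot\omega=-\omega+\varphi(x_{v''})$. It tends to 0 in the off state and to $\omega_*=\varphi(\varphi(\varphi(1)))$ in the on state.

Translate $\Gamma$ so that $0\in\Gamma$, and cut $F$ off far from $\Gamma$. Add a variable $z\in\mathbb R^d$ with

$$\dot z=H(z,\omega):=-\chi_0(\omega)z+\chi_1(\omega)F(z).$$

Here $\chi_0,\chi_1$ are smooth with values in $[0,1]$. The function $\chi_0$ equals 1 near 0 and vanishes for $\omega\ge\omega_*/2$. The function $\chi_1$ equals 1 near $\omega_*$ and vanishes for $\omega\le\omega_*/2$.

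The off system has an equilibrium with $z=\omega=0$ and all eigenvalues equal to $-1$. The on system has the hyperbolic attractor $\Gamma\times\{\text{point}\}$. After the swap, starting from the equilibrium, $\omega$ increases, and $z$ stays at 0 until it begins to move along $\Gamma$. After the swap is undone, $\omega\to0$ and hence $z\to0$. Each attractor thus lies in the basin of the other, and by compactness the pair is a switch.

*Removing self-coupling.* Put $G=z+H$, and replace $z$ by $J$ copies obeying

$$\dot z^j=-z^j+\frac1{J-1}\sum_{l\ne j}G(z^l,\omega). \tag{4}$$

Write $z^1=z$ and $z^j=z+\epsilon y^j$ for $j\ge2$. Then $\dot z=H+O(\epsilon)$, uniformly in $J$, and

$$\dot y^j=-y^j-\frac{G(z+\epsilon y^j,\omega)-G(z,\omega)}{\epsilon(J-1)}=-y^j+O(1/J).$$

Both estimates hold in $C^1$. By Lemma 1, system (4) is a switch for large $J$.

*Making the weights integers.* Polynomials in $e^{2z_1},\dots,e^{2z_d},e^{2\omega}$ are $C^1$-dense on compact sets. So $G/(J-1)$ can be approximated by a finite sum $\sum_\alpha\mathbf c_\alpha e^{2\mathbf k_\alpha\cdot(z,\omega)}$ with $\mathbf k_\alpha\in\mathbb Z^{d+1}$. We include all unit vectors among the $\mathbf k_\alpha$, with zero coefficients if necessary.

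As the integer $B\to\infty$, we have $\tfrac12e^{2B}[1+\varphi(x-B)]\to e^{2x}$ in $C^1$ on compact sets. Let $\mathbf n_\alpha\in\mathbb Z^d$ be $\tfrac12e^{2B}\mathbf c_\alpha$, rounded. By Lemma 1, we may replace $G/(J-1)$ in (4) by

$$\sum_\alpha\mathbf n_\alpha\big[1+\varphi(\mathbf k_\alpha\cdot(z,\omega)-B)\big].$$

The variables $x_{j\alpha}=\mathbf k_\alpha\cdot(z^j,\omega)-B$ then obey

$$\dot x_{j\alpha}=-x_{j\alpha}-B+\mathbf k_\alpha\cdot\Big(\sum_{l\ne j}\sum_{\alpha'}\mathbf n_{\alpha'}[1+\varphi(x_{l\alpha'})],\ \varphi(x_{v''})\Big). \tag{5}$$

This is a network with integer weights, integer biases and no self-coupling. The variables $(z^j,\omega)$ and the control potentials parametrize an invariant affine subspace of it. Apart from the term $-(x_{j\alpha}+B)$, the right side is always tangent to that subspace, so transverse coordinates obey $\dot y=-y$. Hence (5), with the control neurons, is a switch.

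*Imposing Dale's law.* Replace each unit $x_{j\alpha}$, and $v''$, by sufficiently many excitatory and inhibitory copies. Give all copies of a unit the same bias and the same in-neighbours. Realize each integer weight by that many edges from distinct copies of the appropriate type. Differences between copies obey $\dot y=-y$, so the resulting motif is again a switch. ∎

**Proof of Theorem 1 and the corollaries.** Take the disjoint union of the off motifs from Lemma 2, one for each target. Applying any one of their swaps gives a switch, because the other components rest at sinks. Apply Lemma 1 to these finitely many switches, with a common $U_0$, to obtain $K$, $\eta$ and $T$.

Now embed the union by Theorem 2. Put $y=\epsilon(x-h)|_{M^c}$, with $\epsilon\le1$. Equation (1) becomes

$$\begin{aligned}\dot x_M&=-x_M+W^0\varphi(x_M)+h^0+W_{MM^c}\big(\varphi(x_{M^c})-s\big),\\ \dot y&=-y+\epsilon W_{M^cM}\varphi(x_M)+\epsilon W_{M^cM^c}\big(\varphi(x_{M^c})-s\big).\end{aligned}$$

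Suppose $\delta<e^{-1/\epsilon}$. For $\|y\|_\infty\le1$, each $x_j$ with $j\notin M$ then has sign $s_j$, and (3) gives

$$\sum_{j\notin M}\big(|\varphi(x_j)-s_j|+\varphi'(x_j)\big)\le6e^{2/\epsilon}\delta. \tag{6}$$

The $C^1$ distance to the product field is therefore $O(\epsilon r+\epsilon^{-1}e^{2/\epsilon}\delta)$, uniformly in $N$. Choose $\epsilon$, and then $\delta$, to make it less than $\eta$. A swap inside $M$ does not change $h$, because $s$ vanishes on $M$. Lemma 1 now proves Theorem 1. Embedding a swapped motif as well proves Corollary 1.

For Corollary 2, fix an $r$-set $M$ and $j\in M$. Each neuron outside $M$ has $j$ as its only input from $M$ with probability at least $c^r$, independently of the others. A union bound over all $M$, $j$ and arcs shows that every arc of $\lceil\log^2N\rceil$ sites contains such a neuron $i(j)$, except with superpolynomially small probability. For $i\in M$, and with the swapped adjacency matrix, set

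$$\xi=x_i-h_i-\sum_{j\in M}A_{ij}\big(x_{i(j)}-h_{i(j)}\big).$$

The inputs from the core cancel, so (6) gives $\dot\xi=-\xi+O(re^{2/\epsilon}\delta)$. Orbits on $\Gamma'$ are bounded for all time. Hence $|\xi|\le\epsilon_0$ on $\Gamma'$ when $\delta$ is small. ∎

**Stripes and walls.** The rest of Methods proves Theorem 2. Unless stated otherwise, the positive constants $c,C$ depend only on $(p_0,\beta,E)$. Put

$$\mu=2E-1,\quad q=\beta p_0,\quad \gamma=2|\mu|(1-\beta),\quad \rho_+=E/\gamma,\quad \rho_-=(1-E)/\gamma .$$

If $\mu>0$, take $n=2$ walls. If $\mu<0$, take an even number $n$ of walls with $2<np_0<3$, which is possible because $p_0<1/2$. With $\ell=N/n$, we have $k<\ell/2$ in the first case and $\ell<k<3\ell/2$ in the second.

For $a\in\mathbb Z_n$, let $u_a^0=\lfloor a\ell\rfloor$ and $e_a=(-1)^a$. For some $\zeta>0$, the $3n$ *marked sites* $u^0_a$ and $u^0_a\pm k$ are more than $\zeta N$ apart.

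We consider integer wall positions $u=u^0+t\mathbf 1+v$, with $t\in\mathbb Z$ and $|v|=O(N^{0.51})$. The associated stripe pattern is $s^u_j=e_a$ for $u_a<j\le u_{a+1}$. Between neurons within $\zeta N/3$ of walls $a$ and $a'$, the connection probability is a constant $P_{aa'}$. It equals $q+1-\beta$ if $a=a'$, or if $\mu<0$ and $a-a'=\pm1$. Otherwise it equals $q$. Define

$$\Lambda=I-\frac{2\mu}{\gamma}P .$$

For $\mu>0$, this is $-\frac q{1-\beta}\mathbf 1\mathbf 1^{\mathsf T}$. For $\mu<0$, it is $2I+\mathcal S+\mathcal S^{-1}+\frac q{1-\beta}\mathbf 1\mathbf 1^{\mathsf T}$, where $\mathcal S$ is the cyclic shift. In both cases, $\Lambda$ is symmetric and its kernel is $\mathbb Re$. This kernel represents translation of the pattern.

We handle the kernel topologically.

**Lemma 3.** *Let $Q(t,y)\in\mathbb R^n$ be continuous for $t_1\le t\le t_2$, $y\perp e$ and $|y|\le y_0$. Suppose that $e\cdot Q$ is positive on one end face of this cylinder and negative on the other. Suppose also that $\Lambda y\cdot Q>0$ when $|y|=y_0$. Then $Q$ has a zero.*

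*Proof.* For one choice of sign, the field $(\pm e\cdot Q,\Lambda Q)$ points outward on the whole boundary. By Brouwer's theorem it vanishes somewhere, and there $Q=0$. ∎

**Stages.** We condition on $\sigma$ and reveal $A$ gradually. Let $Z=\bigcup_aZ_a$, with $Z_a$ close to wall $a$. For numbers $y_j$ indexed by $j\in Z$, write

$$\mathcal P_Z[y]_a=\sum_{a'}P_{aa'}\sum_{j\in Z_{a'}}\sigma_jy_j .$$

Inside the brackets, a quantity indexed by walls is evaluated at the wall of $j$. Let $\Phi$ be the standard normal distribution function, and put $\psi=2\Phi-1$ and $\operatorname{sgn}0=1$.

A *stage of scale $m$* consists of an active set $Z$, frozen signs $s_j$ for $j\notin Z$, and known numbers $g_i$, $\bar\theta_a$, $\tau_a$. The entries of $A$ on $Z\times Z$ are unrevealed. The fields

$$b_i=\sum_{j\notin Z}A_{ij}\sigma_js_j\qquad(i\in Z)$$

are the next quantities to be revealed. We require four conditions, given the past.

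1. $|Z_a|\asymp m^{0.52}$ and $\tau_a\asymp m^{1/2}$.
2. The $b_i$ are independent. For $i\in Z_a$, the distribution function of $b_i$ is uniformly within $Cm^{-0.48}$ of $\Phi((\cdot-g_i)/\tau_a)$.
3. For every interval $I$ within distance $m^{0.51}$ of $\bar\theta_a$, the number of $i\in Z_a$ with $\sigma_i=\pm1$ and $g_i\in I$ differs from $\rho_\pm|I|$ by at most $m^{0.26}$.
4. $\big|\bar\theta+\mathcal P_Z[\psi((g-\bar\theta)/\tau)]\big|\le m^{0.1}$.

Suppose that the active neurons are assigned signs by thresholding their fields at $\theta\in\mathbb R^n$. The failure of this assignment to be self-consistent is measured by

$$R(\theta)=\theta+\mathcal P_Z[\operatorname{sgn}(b-\theta)].$$

**One step of decimation.** The next lemma passes from one scale to the next.

**Lemma 4.** *Consider a stage of sufficiently large scale $m$, and put $w=m^{0.46}$ and $m_+=m^{0.52}$. With conditional probability at least $cm^{-0.03}$, the following hold. For every interval $I$ within distance $2w$ of $\bar\theta_a$,*

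$$\Big|\#\{i\in Z_a:\sigma_i=\pm1,\ b_i\in I\}-\rho_\pm|I|\Big|\le(|I|^{1/2}+m^{0.05})\log m. \tag{7}$$

*There is a threshold $\theta$ with*

$$\|\theta-\bar\theta\|_\infty\le w+m^{0.3},\qquad |R(\theta)|\le m^{0.14}. \tag{8}$$

*Finally, put $Z_a^+=\{i\in Z_a:|b_i-\theta_a|\le m_+^{0.52}\}$, and freeze $s_j=\operatorname{sgn}(b_j-\theta_a)$ on $Z_a\setminus Z_a^+$. This gives a stage of scale $m_+$, with centre*

$$\bar\theta^+=\theta+\nu,\qquad \nu=\mathcal P_{Z\setminus Z^+}[s].$$

*Proof.* Integrate condition 3 by parts against a Gaussian density of width $\tau_a$. For $|y-\bar\theta_a|\le2w$, this gives

$$\sum_{i\in Z_a,\ \sigma_i=\pm1}\tau_a^{-1}\Phi'\big((y-g_i)/\tau_a\big)=\rho_\pm+O(m^{-0.24}).$$

Points outside the range of condition 3 contribute a superpolynomially small amount. By conditions 1 and 2, the count in (7) therefore has mean

$$\rho_\pm|I|+O(|I|m^{-0.24}+m^{0.04}). \tag{9}$$

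The $b_i$ are integers, so only $O(w^2)$ intervals need to be checked. Bernstein's inequality gives (7) except with probability $e^{-c\log^2m}$.

Conditions 2 and 4 give $\mathbb ER(\bar\theta)=O(m^{0.1})$. By Hoeffding's inequality,

$$|R(\bar\theta)|\le m^{0.27} \tag{10}$$

except with probability $Ce^{-cm^{0.02}}$.

*A sign change along the kernel.* Let $Y_\pm=e\cdot R(\bar\theta\pm we)$. Equation (9) and $\Lambda e=0$ give $\mathbb EY_\pm=O(m^{0.22})=o(\sqrt w)$. Consider the vector

$$(V_1,V_2)=\frac{(Y_++Y_-,\ Y_+-Y_-)}{2\sqrt w}.$$

Since $Pe=(\gamma/2\mu)e$, this vector is a constant plus independent contributions from the active neurons. Up to a factor of size $\asymp w^{-1/2}$, neuron $j\in Z_a$ contributes $(-1,0)$, $(0,-e_a)$ or $(1,0)$. These cases occur when $b_j$ is below, inside or above $[\bar\theta_a-w,\bar\theta_a+w)$, respectively.

By condition 3, at least $cm^{1/2}$ neurons have $|g_j-\bar\theta_a|\le\tau_a$. For each of them, the outer cases have probability at least $c$, and the middle case has probability at least $cw/m^{1/2}$. Summing their covariances shows that $\operatorname{Cov}(V_1,V_2)\ge cI$. Moreover, $\operatorname{Var}V_1\le C|Z|/w\le Cm^{0.06}$, and $\operatorname{Var}V_2\le C$ by (9).

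The Gaussian with the same mean and covariance thus has density at least $cm^{-0.03}$ on the unit disc centred at $(0,3)$. Apply Lindeberg's bound to a bump function supported in that disc. The error is $O(|Z|w^{-3/2})=O(m^{-0.17})$. On the disc, $V_2\ge|V_1|+1$. Hence, with probability at least $cm^{-0.03}$,

$$Y_+\ge\sqrt w,\qquad Y_-\le-\sqrt w. \tag{11}$$

Assume from now on that (7), (10) and (11) hold.

*Choosing the threshold.* Since $\rho_+-\rho_-=\mu/\gamma$, estimate (7) gives

$$R(\theta')-R(\theta)=\Lambda(\theta'-\theta)+O\big((|\theta'-\theta|^{1/2}+m^{0.05})\log m\big) \tag{12}$$

whenever both arguments are within $2w$ of $\bar\theta$ in maximum norm. Define

$$(\tau_a^+)^2=\sum_{a'}P_{aa'}(1-P_{aa'})|Z_{a'}|\asymp m_+,\qquad \bar R(\theta)=\theta+\mathcal P_Z[\psi((b-\theta)/\tau^+)].$$

The continuous function $\bar R$ is the average of $R$ over centred Gaussian shifts of widths $\tau^+_a\asymp m^{0.26}$. By (12), $\bar R-R=O(m^{0.13}\log m)$ within $3w/2$ of $\bar\theta$.

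Consider the cylinder $\theta=\bar\theta+te+y$, with $|t|\le w$, $y\perp e$ and $|y|\le m^{0.3}$. Equations (10) and (12) give $\bar R=\Lambda y+O(m^{0.27})$ on it. On its end faces, $e\cdot\bar R=Y_\pm+O(m^{0.15}\log m)$, while $\sqrt w=m^{0.23}$. Lemma 3 therefore gives a zero $\theta$ of $\bar R$, and this zero satisfies (8).

*The next stage.* For $i\in Z_a^+$, set $g_i^+=b_i+\nu_a$. Estimate (7) gives $|Z_a^+|=(2/\gamma+o(1))m_+^{0.52}$, which proves condition 1. This also shows that the constants do not deteriorate from one stage to the next. Since $g_i^+-\bar\theta_a^+=b_i-\theta_a$, estimate (7) also gives condition 3, with error $O(m_+^{0.255}\log m)$.

The new field is

$$b_i^+=b_i+\sum_{j\in Z\setminus Z^+}A_{ij}\sigma_js_j.$$

It involves only unrevealed entries of row $i$. Its mean is $g_i^+$, and its variance is $(\tau_a^+)^2-O(m_+^{0.52})$. The Berry–Esseen inequality gives condition 2.

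The expression in condition 4 is $\bar R(\theta)=0$ with $\psi$ replaced by $\operatorname{sgn}$ on $Z\setminus Z^+$. The arguments of those terms have size at least $cm_+^{0.02}$, so the change is superpolynomially small. ∎

**Many starting points.** The decimation can succeed with small probability, so we need many independent attempts.

**Lemma 5.** *With probability $1-O(N^{-0.04})$ over $\sigma$, there are at least $N^{0.1}/3$ wall vectors $u$ with the following properties. Their sets $Z=\bigcup_a Z_a$, where $Z_a=\{i:|i-u_a|\le N^{0.52}\}$, are pairwise disjoint. Each of them, with the signs $s^u$ frozen outside $Z$, defines a stage of scale $N$.*

*Proof.* By Hoeffding's inequality, except with superpolynomially small probability, every arc $I$ satisfies

$$\Big|\sum_{j\in I}(\sigma_j-\mu)\Big|\le|I|^{1/2}\log N. \tag{13}$$

*Mean fields.* Put $f_i=\sum_jp_{ij}\sigma_js^u_j$, with the convention $p_{ii}=q+1-\beta$, and write $f_u=(f_{u_a})_a$.

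First take $v=0$ and replace every $\sigma_j$ by $\mu$. Summing the square wave $s^u$ over a window of radius $k$ gives the field

$$\gamma s^u_i\min\{\operatorname{dist}(i,\text{walls}),k'\}+O(1).$$

Here $k'=k$ if $\mu>0$. If $\mu<0$, one full period of the wave cancels, and $k'=k-\ell$. Moving wall $a'$ one site to the right changes this field near wall $a$ by $-2\mu P_{aa'}e_{a'}$.

All the sums and differences below involve a bounded number of arcs, so (13) controls the error of replacing $\sigma$ by $\mu$. We obtain

$$f_i-f_{u_a}=\gamma e_a(i-u_a)+O(|i-u_a|^{1/2}\log N)\qquad(|i-u_a|\le\zeta N/3), \tag{14}$$

and $s_i^uf_i\ge cN$ at all other sites. With $y_a=\gamma e_av_a$, we also obtain

$$f_u=f^0(t)+\Lambda y+O(N^{0.26}). \tag{15}$$

Here $f^0(t)=O(N^{1/2}\log N)$ is the value of $f_u$ at $v=0$.

*The pinning force changes sign many times.* Define

$$Y(t)=e\cdot f^0(t)=\sum_j\kappa(j-t)\sigma_j,\qquad \kappa(j)=(1-\beta)s_j^{u^0}\sum_ae_a\mathbf 1\{D_{j,u_a^0}\le k\}.$$

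The function $\kappa$ takes values in $(1-\beta)\mathbb Z$ and jumps only at the marked sites. It has modulus $1-\beta$ near the walls, and $\sum_j\kappa(j)=O(1)$. Thus $Y$ has bounded increments and bounded average over the ring. It follows that $|Y(t)|\le C_0$ for some $t$, where $C_0$ is a constant.

Cover the ring by $O(1)$ arcs $I=[t_0,t_0+\zeta N/4]$. For $t_0\le t\le t_0+\zeta N/2$, the process $S(t)=Y(t)-Y(t_0)$ is a random walk with independent, identically distributed, bounded, centred and nondegenerate steps. Indeed, each step uses one cell type at each translated jump of $\kappa$, these sites are distinct for different steps, and the jumps sum to zero.

Call a level $x\in(1-\beta)\mathbb Z$ *bad* if both of the following occur:

* $x+S$ enters $[-C_0,C_0]$ during $I$;
* within $N^{0.98}$ steps after its first entry, it fails to make $\lfloor N^{0.1}\rfloor$ alternating visits to $[N^{0.3},\infty)$ and $(-\infty,-N^{0.3}]$.

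Each successive visit takes more than $N^{0.88}$ steps with probability $O(N^{0.3-0.44})$. By the strong Markov property, a level for which entry occurs is bad with conditional probability $O(N^{-0.04})$. The expected range of $S$ is $O(N^{1/2})$. The expected number of bad levels is therefore $O(N^{0.46})$.

Now condition on the cell types that determine $S$. The sum $Y(t_0)$ still contains at least $cN$ independent cell types with coefficients $\pm(1-\beta)$. Its point probabilities are therefore $O(N^{-1/2})$. Hence $Y(t_0)$ is bad with probability $O(N^{-0.04})$.

Taking a union bound over the arcs, we conclude that $Y$ makes the stated alternating visits within some interval of length $N^{0.98}$. By (13), consecutive visits are more than $N^{0.55}$ apart. Keep every second interval between consecutive visits. This leaves at least $N^{0.1}/3$ intervals, separated by more than $N^{0.55}$.

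*One stage from each interval.* For a wall vector $u$, put

$$g_i=f_i-\mathcal P_Z[s^u]_a\ \ (i\in Z_a),\qquad \bar\theta=f_u-\mathcal P_Z[s^u],\qquad \tau_a^2=\sum_jp_{ij}(1-p_{ij}).$$

The last sum does not depend on $i$. Condition 1 is immediate. The field $b_i$ has mean $g_i$ and variance $\tau_a^2-O(N^{0.52})$, which gives condition 2. By (14), the neurons with $g_i$ in a given interval $I$ form an arc of length $|I|/\gamma$, up to $O(N^{0.255}\log N)$ sites at its ends. Together with (13), this gives condition 3.

The expression in condition 4 is

$$Q(u)=f_u+\mathcal P_Z\big[\psi((f-f_u)/\tau)-s^u\big].$$

By (14), replacing $f_j-f_{u_a}$ by $\gamma e_a(j-u_a)$ changes the second term by $O(N^{0.28}\log N)$. After this replacement, the bracket is odd about each wall, apart from one site, and has bounded total variation. Summation by parts and (13) bound its contribution by $O(N^{0.26}\log N)$. Combining this with (15) gives

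$$Q(u)=f^0(t)+\Lambda y+O(N^{0.29}).$$

Moving one wall by one site changes every $f_j$ by $O(1)$. It therefore changes $Q$ by $O(|Z|/\tau)=O(N^{0.02})$. Extend $Q$ multilinearly to real $u$, and apply Lemma 3 with $t$ in one of the retained intervals, $y\perp e$ and $|y|\le N^{0.51}$. The end-face condition holds because $|Y|\ge N^{0.3}$ at the endpoints, with opposite signs. The side condition holds because $f^0=O(N^{1/2}\log N)$.

Rounding the resulting zero gives an integer $u$ with $Q(u)=O(N^{0.02})$, which is condition 4. The separation of the intervals makes the sets $Z$ disjoint. ∎

**Proof of Theorem 2.** Fix $\sigma$ as in Lemma 5, and consider one of its starting stages. Choose a large constant $m_*$, depending on the motif and on $\delta$. Apply Lemma 4 successively at the scales

$$m_0=N,\qquad m_{l+1}=m_l^{0.52},$$

up to and including the last scale $m_L\ge m_*$. Then $m_L<m_*^2$ and $L=O(\log\log N)$. Write $Z^l$, $b^l$, $\bar\theta^l$ and $\theta^l$ for the quantities at scale $m_l$.

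*The last stage.* Put $m=m_L$ and $Z=Z^L$. By (7), there are $r$ neurons in $Z_1$ that have the motif's cell types and satisfy $|b_i^L-\theta_1^L|\le m^{0.1}$. Let these form $M$. Set $s=0$ on $M$, and $s=\operatorname{sgn}(b^L-\theta^L)$ on $Z\setminus M$. This completes the definition of $s$.

For $i\in Z_a$,

$$h_i=b_i^L+\sum_{j\in Z\setminus M,\ j\ne i}A_{ij}\sigma_js_j .$$

By (8), its conditional mean is $b_i^L-\theta_a^L+O(m^{0.14})$. As the unrevealed entries of row $i$ vary, $h_i$ takes every integer value between its minimum and maximum. Both extremes are at least $cm^{0.52}$ from the mean, because all connection probabilities are bounded away from 0 and 1.

Consequently, some assignment of $A$ on $Z\times Z$ gives $h|_M=h^0$, and $s_ih_i\ge cm^{0.52}$ on $Z\setminus M$. We may also require it to induce $W^0$ on $M$, since those entries do not affect $h$. As $|Z|$ is bounded in terms of $m_*$, this assignment has conditional probability at least some $c(m_*)>0$.

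*Neurons frozen earlier.* For the final vector $s$, define

$$\Delta^l=\bar\theta^l+\mathcal P_{Z^l}[s].$$

Estimate (8) gives $\|\Delta^L\|_\infty\le2m_L^{0.46}$. The formula for the new centre in Lemma 4 gives

$$\Delta^l=\bar\theta^l-\theta^l+\Delta^{l+1}.$$

By backward induction, $\|\Delta^l\|_\infty\le2m_l^{0.46}$ for every $l$.

Take $i\in Z_a^l\setminus Z^{l+1}$, with $l<L$. The entries of row $i$ in the columns $Z^l$ have never been revealed. Given everything used to construct $s$, the field $h_i$ therefore has mean

$$b_i^l-\theta_a^l+\Delta_a^{l+1}+O(1),$$

and it contains $O(m_{l+1})$ independent bounded terms. Also, $s_i(b_i^l-\theta_a^l)>m_{l+1}^{0.52}$. Hoeffding's inequality gives

$$s_ih_i\ge\tfrac12m_{l+1}^{0.52}$$

except with probability $\exp(-cm_{l+1}^{0.04})$. There are $O(m_{l+1})$ such neurons at each scale. For large $m_*$, all these bounds hold simultaneously with conditional probability at least $1/2$.

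*Independent attempts.* Call the attempt successful if all the preceding events occur. Its probability is at least

$$\tfrac12c(m_*)\prod_{l=0}^L\big(c\,m_l^{-0.03}\big)\ge N^{-0.03/0.48-o(1)}\ge N^{-0.07}.$$

Success depends only on the rows of $A$ indexed by $Z^0$. These sets are disjoint for different starting stages, so the attempts are independent given $\sigma$. All of them fail with probability at most $\exp(-N^{0.03}/3)$.

*The remaining neurons.* For each attempt, the rows outside $Z^0$ are independent of its vector $s$. Suppose that the attempt succeeds and that $i\notin Z^0$ lies within $\zeta N/3$ of wall $a$. The conditional mean of $h_i$ is

$$f_i-f_{u_a}+\Delta^0_a+O(1).$$

By (14), this mean has sign $s_i$ and size at least $cN^{0.52}$. At all other sites, the mean has sign $s_i$ and size at least $cN$. Hoeffding's inequality and a union bound over neurons and attempts give $s_ih_i\ge cN^{0.52}$ for all $i\notin Z^0$, except with superpolynomially small probability.

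For a successful attempt, we thus have $s_ih_i>0$ outside $M$, and

$$\sum_{i\notin M}e^{-|h_i|}\le C\sum_{l=0}^Lm_l\,e^{-cm_l^{0.52}}<\delta$$

when $m_*$ is large enough. The total failure probability is $O(N^{-0.04})$, as in Lemma 5. ∎
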